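\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lw}{\mathcal{L}_w}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Point Spectrum of the $b$-family Peakons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charalampidis, Parker, Kevrekidis and Lafortune on the point spectrum of the $b$-family linearized about a peakon, including its spectral instability statement for $b<1$. The linearized operator is written as the derivative of a bounded flux. This shows at once that it is closed, and reduces the eigenvalue problem to a first-order equation and two scalar conditions. Every eigenfunction is then obtained explicitly. The unstable band is the region where Euler's Beta integral $B(\lambda/c,\,2-b-\lambda/c)$ converges absolutely. The proof uses no series expansions and no compactness, and it has no exceptional exponents to treat separately.
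\end{abstract}

\section{Introduction}
\label{intro}

The $b$-family
\begin{equation}\label{bfamily}
u_t-u_{xxt}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},\qquad b\in\R,
\end{equation}
reduces to the Camassa-Holm equation~\cite{ch} at $b=2$ and to the Degasperis-Procesi equation~\cite{dp,dhh} at $b=3$. Let $\phi(x)=e^{-|x|}$, so that $\phi-\phi''=2\delta_0$. Inverting $1-\partial_x^2$ turns Eq.~\eqref{bfamily} into the conservation law
\begin{equation}\label{weak}
u_t+\left(\frac{u^2}{2}+\frac14\,\phi\ast\left[bu^2+(3-b)u_x^2\right]\right)_x=0,
\end{equation}
which is solved, for every $b$, by the peakon $u=c\,\phi(x-ct)$. Throughout, $c>0$.

In the simulations of Holm and Staley~\cite{hs1,hs2}, peakons dominate the long-time dynamics when $b>1$. They give way to ramp-cliff profiles when $-1<b<1$ and to stationary ``leftons'' when $b<-1$. For $b>1$, a recent preprint of Chen and Qiao~\cite{cq} establishes orbital stability of the peakon among data whose momentum is a finite measure of the same sign as the peakon. For $b<1$, a spectral explanation of the instability was given by Charalampidis, Parker, Kevrekidis and Lafortune~\cite{cpkl}. They found vertical bands of eigenvalues for $b<2$, and showed that eigenfunctions with a natural amount of regularity occur in these bands precisely when $b<1$.

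Lafortune and Pelinovsky~\cite{lp} subsequently found the whole spectrum of a closely related operator on $L^2(\R)$, and Deng and Lafortune~\cite{dl} carried their method over to the $b$-Novikov equations. Theirs is the most direct treatment of such point spectra that we know. One solves a first-order equation for the momentum $m=v-v''$ of the eigenfunction $v$, and then recovers the behavior of $v$ at the peak by Frobenius theory, with separate logarithmic cases.

Our purpose is to prove the full theorem of~\cite{cpkl} by a more elementary route. Section~\ref{main} states the theorem and compares our argument with the earlier ones. Section~\ref{SP} contains the proof, and Section~\ref{concl} some closing comments.

\section{Main Results}
\label{main}

Let $\xi=x-ct$ and $u_0=c\,\phi(\xi)$. Inserting $u=u_0+e^{\lambda t}v(\xi)$ in Eq.~\eqref{weak} and discarding the quadratic terms gives
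\begin{equation}\label{eig}
\lambda v=c\left((1-\phi)v-\frac{3-b}{2}\,\phi\ast(\phi'v')-\frac b2\,\phi\ast(\phi v)\right)'.
\end{equation}
The translation mode $u_0'$ jumps at the origin, so such jumps must be allowed in $v$. Following~\cite{cpkl}, let $C_{\rm d}(\R)$ be the space of bounded continuous functions $v:\R\setminus\{0\}\to\mathbb{C}$ having one-sided limits $v_0^\pm$ at $0$, and let
\[
X=L^2(\R)\cap C_{\rm d}(\R),\qquad \|v\|_X=\max\left(\|v\|_2,\|v\|_\infty\right).
\]
Integrating by parts on each half-line replaces $-\frac12\phi\ast(\phi'v')$ by
\begin{equation}\label{K}
Kv=e^{-\xi}\int_{-\infty}^{\min(\xi,0)}e^{2y}v(y)\,dy
+e^{\xi}\int_{\max(\xi,0)}^{\infty}e^{-2y}v(y)\,dy-\frac{v_0^++v_0^-}{2}\,\phi,
\end{equation}
which makes sense for all $v\in X$. The operator studied in~\cite{cpkl} is, by definition,
\begin{equation}\label{Lw}
\Lw v=c\,(Pv)',\qquad Pv=(1-\phi)v+(3-b)Kv-\frac b2\,\phi\ast(\phi v).
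\end{equation}
We give it its natural domain, the set of $v\in X$ for which the distribution $(Pv)'$ belongs to $X$. We call $Pv$ the flux. The more regular perturbations considered in~\cite{cpkl} form the set
\[
A=\left\{u_0'+p\;\big|\;p\in H^s(\R)\text{ for every }s<3/2\right\}.
\]
We prove the following result, which is Theorem~2.1 of~\cite{cpkl}.

\begin{theorem}\label{thm}
Let $b\in\R$ and $c>0$.
\begin{itemize}
\item[(i)] The operator $\Lw$ is closed on $X$.
\item[(ii)] A complex number $\lambda$ is an eigenvalue of $\Lw$ if and only if $\lambda=0$ or $0<|\re\lambda|<c(2-b)$.
\item[(iii)] It is an eigenvalue with an eigenfunction in $A$ if and only if $\lambda=0$ or $0<|\re\lambda|\le c(1-b)$.
\end{itemize}
The bands in (ii) are nonempty exactly when $b<2$, and those in (iii) exactly when $b<1$.
\end{theorem}

The proof also shows that every eigenspace is one-dimensional. For $c=1$ and $0<\re\lambda<2-b$, the eigenspace is spanned by
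\begin{equation}\label{explicit}
v_\lambda(\xi)=\phi'(\xi)-\lambda\phi(\xi)+\frac{\lambda\,\Gamma(2-b)}{\Gamma(\lambda)\Gamma(2-b-\lambda)}
\int_{-\infty}^0\frac{\phi(\xi-y)-e^y\phi(\xi)}{(1-e^y)^{\lambda+b}}\,e^{\lambda y}\,dy.
\end{equation}
Thus an unstable mode consists of a shift of the peakon, a change of its amplitude, and a superposition of peakons located behind it.

We keep two ideas from the earlier work. The first is the first-order equation for $m$, used in~\cite{lp,dl} and reached in~\cite{cpkl} by reduction of order. The second, from~\cite{cpkl}, is to combine one particular solution $F$ with $\phi$ and $\phi'$ so as to cancel an exponential remainder. The following steps are different.
\begin{itemize}
\item {\bf Closedness}: This follows from the boundedness of $P$. In~\cite{cpkl} the operator is split and four of its terms are shown to be compact, although it is noted there that continuity of the integral terms would be enough.
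\item {\bf Matching at the peak}: We never evaluate the nonlocal terms on $\phi$, $\phi'$ or $F$. The remainder is determined by its integral and its jump, and both can be read off from the flux.
\item {\bf Behavior at the peak}: An integral formula for $F$ and one rescaled test function replace Frobenius theory. The same two tools give both (ii) and (iii), including the edges of the bands.
\item {\bf Nondegeneracy}: Part (iii) requires the eigenfunction to have a nonzero jump. In~\cite[Lemma~3.3]{cpkl} this rests on a sign argument, which as written applies to real $\lambda$. Here it holds for complex $\lambda$ because the Gamma function has no zeros.
\end{itemize}
No result of~\cite{cpkl,lp,dl} is assumed. Besides basic real analysis, we use only Euler's formula~\cite[Sections~5.2 and~5.12]{nist}:
\begin{equation}\label{beta}
B(\lambda,r)=\int_0^1t^{\lambda-1}(1-t)^{r-1}\,dt=\frac{\Gamma(\lambda)\Gamma(r)}{\Gamma(\lambda+r)}\neq0
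\qquad(\re\lambda>0,\ \re r>0).
\end{equation}

\section{Computation of the point spectrum}
\label{SP}

Both $\Lw$ and $A$ are proportional to $c$, so we set $c=1$. The flux $P$ commutes with the reflection $\xi\mapsto-\xi$. Hence the map $v(\xi)\mapsto-v(-\xi)$, which preserves $A$, exchanges the eigenfunctions for $\lambda$ with those for $-\lambda$. Derivatives are taken in the sense of distributions unless stated otherwise.

We begin with the properties of the flux.

\begin{lemma}\label{flux}
For $v\in X$, the function $Pv$ is continuous on $\R$, belongs to $L^2(\R)$, and satisfies $\|Pv\|_\infty\le C_b\|v\|_\infty$. Its classical right and left derivatives at $0$ exist, and the first minus the second equals $v_0^++v_0^-$.
\end{lemma}

\begin{proof}
The bounds follow from $|Kv|\le2\|v\|_\infty\,\phi$ and $|\phi\ast(\phi v)|\le\|v\|_\infty(1+|\xi|)\phi$. The function $\phi\ast(\phi v)$ is $C^1$, because $\phi'\in L^1$ and $\phi v\in L^\infty$. The function $Kv$ is continuous, and for $\xi\ne0$,
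\[
(Kv)'=-e^{-\xi}\int_{-\infty}^{\min(\xi,0)}e^{2y}v\,dy
+e^{\xi}\int_{\max(\xi,0)}^{\infty}e^{-2y}v\,dy+\phi'\left(v-\frac{v_0^++v_0^-}{2}\right).
\]
The last term tends to $(v_0^--v_0^+)/2$ from both sides of $0$, so $Kv$ is $C^1$ as well. Finally, $(1-\phi)v$ extends continuously by $0$ at the origin, where its one-sided derivatives are $\pm v_0^\pm$.
\end{proof}

The next lemma removes the nonlocal terms from the eigenvalue problem.

\begin{lemma}\label{reduce}
Let $\lambda\in\mathbb{C}$, $v\in X$ and $m=v-v''$. If $\Lw v=\lambda v$, then
\begin{equation}\label{transport}
(1-\phi)m'-b\phi'm=\lambda m\qquad\text{on }\R\setminus\{0\}.
\end{equation}
Conversely, if $v\in X\cap L^1(\R)$ satisfies Eq.~\eqref{transport}, then $v$ is in the domain of $\Lw$, and $\Lw v=\lambda v$ holds if and only if
\begin{equation}\label{two}
\lambda\int_\R v\,d\xi=0\qquad\text{and}\qquad v_0^++v_0^-=\lambda\,(v_0^+-v_0^-).
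\end{equation}
\end{lemma}

\begin{proof}
For $\xi<0$, the last two terms of Eq.~\eqref{K} are multiples of $e^\xi$, and $1+\partial_\xi$ maps the first to $e^\xi v$. Thus $(1-\partial_\xi^2)Kv=(1-\partial_\xi)(e^\xi v)=-\phi'v'$. By reflection, $(1-\partial_\xi^2)Kv=-\phi'v'$ for $\xi>0$ too. Since $\phi''=\phi$ on $\R\setminus\{0\}$, we have there
\[
(1-\partial_\xi^2)Pv=(1-\phi)m+(b-1)(\phi'v'-\phi v),\qquad(\phi'v'-\phi v)'=-\phi'm.
\]
The remainder $f=(Pv)'-\lambda v$ therefore satisfies
\[
f-f''=(1-\phi)m'-b\phi'm-\lambda m\qquad\text{on }\R\setminus\{0\},
\]
which proves the first assertion.

Now let $v\in X\cap L^1$ satisfy Eq.~\eqref{transport}. On each half-line, $f$ is a combination of $e^\xi$ and $e^{-\xi}$. Its integrals over unit intervals are bounded, since $Pv$ and $v$ are bounded. Hence $f=f_\pm e^{-|\xi|}$ for $\pm\xi>0$, with constants $f_\pm$. As $Pv$ is continuous, its derivative has no singular part at $0$. So $(Pv)'=\lambda v+f\in X\cap L^1$, and $v$ is in the domain. The integral of $(Pv)'$ over $\R$ is zero because $Pv\in L^2$, and its jump at $0$ is $v_0^++v_0^-$ by Lemma~\ref{flux}. Taking the integral and the jump of $f$, we get
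\[
f_++f_-=-\lambda\int_\R v\,d\xi,\qquad f_+-f_-=v_0^++v_0^--\lambda\,(v_0^+-v_0^-).
\]
Thus $f=0$ is equivalent to Eq.~\eqref{two}.
\end{proof}

On $\xi<0$, Eq.~\eqref{transport} reads $(1-e^\xi)m'=(\lambda+be^\xi)m$. Equivalently, $m/m_\lambda$ is constant, where
\[
m_\lambda(\xi)=e^{\lambda\xi}(1-e^\xi)^{r-2},\qquad r=2-b-\lambda.
\]
The next two lemmas show that $m_\lambda$ is the momentum on $\xi<0$ of an element of $X$ exactly when $\lambda$ lies in
\[
\Sigma=\{\lambda\;|\;\re\lambda>0,\ \re r>0\}=\{\lambda\;|\;0<\re\lambda<2-b\}.
\]

\begin{lemma}\label{exist}
For $\lambda\in\Sigma$, the formula
\begin{equation}\label{F}
F(\xi)=\int_{-\infty}^0g(\xi,y)\,m_\lambda(y)\,dy,\qquad g(\xi,y)=\frac{\phi(\xi-y)-e^y\phi(\xi)}{2},
\end{equation}
defines a continuous function in $X\cap L^1(\R)$ with $F(0)=0$ and $\int_\R F\,d\xi=B(\lambda,r)$. Moreover, $F-F''$ equals $m_\lambda$ for $\xi<0$ and vanishes for $\xi>0$.
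\end{lemma}

\begin{proof}
For $y<0$, the triangle inequality gives $e^{2y}\phi(\xi-y)\le e^y\phi(\xi)\le\phi(\xi-y)$. Consequently $0\le g(\xi,y)\le1-e^y$. Also $g(0,y)=0$ and $\int_\R g(\xi,y)\,d\xi=1-e^y$. The substitution $t=e^y$ gives
\[
\int_{-\infty}^0(1-e^y)\,m_\lambda(y)\,dy=B(\lambda,r),
\]
with absolute convergence. By dominated convergence, $F$ is bounded and continuous, with $F(0)=0$. By Fubini's theorem it is integrable, hence in $L^2$, and its integral is $B(\lambda,r)$. Finally, for a test function $\psi$ supported away from $0$,
\[
\int_\R g(\xi,y)\,(\psi-\psi'')(\xi)\,d\xi=\psi(y)-e^y\psi(0)=\psi(y),
\]
so the last claim also follows from Fubini's theorem.
\end{proof}

\begin{lemma}\label{necessary}
Let $\lambda\in\mathbb{C}$, and suppose that $v\in X$ satisfies $v-v''=m_\lambda$ for $\xi<0$. Then $\lambda\in\Sigma$. Moreover, if $0\le\theta<1$ and $v(\xi)-v_0^-=o(|\xi|^\theta)$ as $\xi\to0^-$, then $\re r>\theta$.
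\end{lemma}

\begin{proof}
We make two choices of $\psi\in C_c^\infty(-\infty,0)$ in the identity
\begin{equation}\label{test}
\int m_\lambda\psi\,d\xi=\int v\,(\psi-\psi'')\,d\xi.
\end{equation}
First fix $\chi\in C_c^\infty(-\infty,0)$ with $\int e^{\lambda t}\chi(t)\,dt=1$, take $\psi(\xi)=\chi(\xi+n)$, and let $n\to\infty$. The left side is $e^{-\lambda n}(1+o(1))$, and the right side tends to $0$ because $v\in L^2$. Hence $\re\lambda>0$.

Next fix $\chi\in C_c^\infty(-\infty,0)$ with $\int|t|^{r-2}\chi(t)\,dt=1$, take $\psi(\xi)=h\chi(\xi/h)$, and let $h\to0^+$. On the support of $\chi$ we have $h^{2-r}m_\lambda(ht)\to|t|^{r-2}$ uniformly. Since $\int\chi''\,dt=0$, Eq.~\eqref{test} becomes
\[
h^r(1+o(1))=h^2\int v(ht)\chi(t)\,dt-\int\left(v(ht)-v_0^-\right)\chi''(t)\,dt=o(h^\theta).
\]
Hence $\re r>\theta$. Every $v\in X$ satisfies the hypothesis with $\theta=0$, so $\lambda\in\Sigma$.
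\end{proof}

The theorem now reduces to two linear equations.

\begin{proof}[Proof of Theorem~\ref{thm}, parts (i) and (ii)]
Suppose that $v_n\to v$ and $\Lw v_n\to w$ in $X$. By Lemma~\ref{flux}, $Pv_n\to Pv$ uniformly, so $(Pv)'=w$. This proves (i).

For (ii), we may assume by symmetry that $\re\lambda\ge0$. Let $\Lw v=\lambda v$. By Lemma~\ref{reduce}, $v-v''=\kappa m_\lambda$ on $\xi<0$ for a constant $\kappa$. By Lemma~\ref{necessary}, $\kappa=0$ unless $\lambda\in\Sigma$. The same argument applied to $v(-\xi)$ and $-\lambda\notin\Sigma$ shows that $v-v''=0$ on $\xi>0$. The bounded solutions of $w''=w$ on $\R\setminus\{0\}$ are spanned by $\phi$ and $\phi'$, so Lemma~\ref{exist} yields
\[
v=\kappa F+\alpha\phi+\beta\phi',
\]
where the term with $\kappa$ is absent, here and below, if $\lambda\notin\Sigma$.

Every function of this form lies in $X\cap L^1$, satisfies Eq.~\eqref{transport}, and has $v_0^\pm=\alpha\mp\beta$. By Lemma~\ref{reduce}, it solves $\Lw v=\lambda v$ if and only if
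\[
\lambda\left(\kappa B(\lambda,r)+2\alpha\right)=0,\qquad\alpha=-\lambda\beta.
\]
If $\lambda\notin\Sigma$, these equations give $\lambda^2\beta=0$. A nonzero solution then exists only for $\lambda=0$, where the solutions are the multiples of $\phi'$. If $\lambda\in\Sigma$, then $\lambda B(\lambda,r)\ne0$ by Eq.~\eqref{beta}, and the solutions are the multiples of
\begin{equation}\label{vl}
v_\lambda=\phi'-\lambda\phi+\frac{2\lambda}{B(\lambda,r)}\,F.
\end{equation}
This function is nonzero because it jumps at $0$. This proves (ii) and Eq.~\eqref{explicit}.
\end{proof}

It remains to measure the regularity of $F$.

\begin{lemma}\label{regular}
Let $\lambda\in\Sigma$ and $0<\theta<1$. Then $F\in H^{\theta+1/2}(\R)$ if and only if $\re r>\theta$.
\end{lemma}

\begin{proof}
Suppose that $\re r>\theta$, and choose $\eta$ with $\theta<\eta<\min(1,\re r)$. By Eq.~\eqref{F} and Fubini's theorem,
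\[
\widehat F(k)=\int_\R e^{-\ri k\xi}F(\xi)\,d\xi=\frac1{1+k^2}\int_{-\infty}^0\left(e^{-\ri ky}-e^y\right)m_\lambda(y)\,dy.
\]
Here $|e^{-\ri ky}-e^y|\le\min\left(2,(1+|k|)|y|\right)\le2\left((1+|k|)|y|\right)^{1-\eta}$. The function $|y|^{1-\eta}m_\lambda(y)$ is integrable, since $\re r>\eta$ and $\re\lambda>0$. Hence $|\widehat F(k)|\le C(1+|k|)^{-1-\eta}$, and $F\in H^{\theta+1/2}$ because $\eta>\theta$.

Conversely, for $p\in H^{\theta+1/2}$, Fourier inversion and the Cauchy-Schwarz inequality give the usual Sobolev estimate
\[
|p(\xi)-p(0)|\le C\|p\|_{H^{\theta+1/2}}\left(\int_\R\frac{|e^{\ri k\xi}-1|^2}{|k|^{1+2\theta}}\,dk\right)^{1/2}
=C_\theta\|p\|_{H^{\theta+1/2}}\,|\xi|^\theta.
\]
Since $C_c^\infty(\R)$ is dense in $H^{\theta+1/2}$, this improves to $p(\xi)-p(0)=o(|\xi|^\theta)$. If $F\in H^{\theta+1/2}$, Lemma~\ref{necessary} therefore gives $\re r>\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}, part (iii)]
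For $\lambda=0$, the eigenfunction $\phi'$ lies in $A$. By (ii) and symmetry, we need only consider $\lambda\in\Sigma$. Every element of $A$ has the same jump as $\phi'$, so the only multiple of $v_\lambda$ that can lie in $A$ is $v_\lambda$ itself. Since $\widehat\phi=2/(1+k^2)$, we have $\phi\in H^s$ for all $s<3/2$. By Eq.~\eqref{vl}, $v_\lambda\in A$ if and only if $F\in H^s$ for all $s<3/2$. By Lemma~\ref{regular}, this means $\re r\ge1$, that is, $\re\lambda\le1-b$.
\end{proof}

\begin{remark}
Lemma~\ref{regular} also settles each Sobolev exponent separately. For a fixed $s\in(1/2,3/2)$, a nonzero $\lambda$ has an eigenfunction in $u_0'+H^s(\R)$ if and only if
\[
0<|\re\lambda|<c\,(5/2-s-b).
\]
The same formula appears in~\cite[Remark~3.6]{cpkl} for piecewise $H^s$ eigenfunctions with $1\le s<3/2$.
\end{remark}

\begin{remark}
The normalization in Eq.~\eqref{vl} can be checked by hand for $b=-1$ and $\lambda=c=1$. Then $m_\lambda=e^\xi$, $B(1,2)=1/2$, and $F=-\xi e^\xi/2$ for $\xi<0$. The eigenfunction $v=-v_1/2$ equals $\xi e^\xi$ for $\xi<0$ and $e^{-\xi}$ for $\xi>0$. Direct integration in Eq.~\eqref{Lw} gives $Pv=(\xi-1)e^\xi$ and $Pv=-e^{-\xi}$, respectively, so that $(Pv)'=v$.
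\end{remark}

\section{Conclusions and Future Directions}
\label{concl}

We have derived the point spectrum of the linearization about a peakon from the momentum equation~\eqref{transport} and the two conditions~\eqref{two}. Both conditions have a familiar meaning. The first is conservation of mass, which appears in~\cite{lp} as the fact that the adjoint operator annihilates constants. The second is the linearized form of the law that the peak moves with the local velocity, used by Natali and Pelinovsky~\cite{np}. The thresholds $b=2$ and $b=1$ come from the conditions $\re r>0$ and $\re r\ge1$ on the single exponent $r=2-b-\lambda/c$.

Like the theorem of~\cite{cpkl}, these results concern only the linearized problem. It would be interesting to know whether the explicit modes~\eqref{explicit} can be used to construct solutions of Eq.~\eqref{weak} that leave a neighborhood of the peakon when $b<1$. One may also ask whether a similar formula holds for the $b$-Novikov peakons of~\cite{dl}.

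\end{document}
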